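\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbf E}
\newcommand{\Pp}{\mathbf P}
\newcommand{\X}{\mathcal X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\bf Pfaffian point processes in total variation and the Bernoulli property of the real Ginibre ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
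\maketitle

\begin{abstract}
We bound the total variation distance between two Pfaffian point processes by a power of the distance between their kernels, at a cost which is only polynomial in the volume. The kernels need not be self-adjoint. We use this bound to show that the bulk limit of the real Ginibre ensemble decouples at a Gaussian rate, has a trivial tail, and is isomorphic to a Poisson process. We also find its conditional laws in bounded sets.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the eigenvalues of a large square matrix with independent standard real Gaussian entries. The model is due to Ginibre \cite{G}. Its correlation functions are Pfaffians \cite{FN,BS}, and near the real axis they converge to those of a point process on the closed upper half plane which is invariant under real shifts \cite{BS}. The limiting kernel decays at a Gaussian rate. This does not by itself say that distant parts of the spectrum are nearly independent. The passage from correlation functions to arbitrary events costs a factor at least exponential in the volume (compare \cite{Po}), and the regions which matter for tail events or for the Bernoulli property have infinite volume. Our goal is to settle these two questions for the real Ginibre process.

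For determinantal processes with Hermitian kernels the answers are known. Lyons and Steif \cite{LS} proved the Bernoulli property on lattices, and Osada \cite{Os} proved it for translation invariant kernels in the continuum. Tail triviality in the continuum was conjectured by Lyons \cite{L1} and proved in \cite{OO,BQS,L2}. For the occupation numbers of fermionic Gaussian states, total variation is controlled by the kernel \cite{BMEL}. These arguments rest on self-adjointness or on the negative dependence which comes with it, and the real Ginibre kernel is not self-adjoint. In the Pfaffian setting, Bufetov, Cunden and Qiu \cite{BCQ} describe conditioning on a bounded set, and Bufetov, Nikitin and Qiu \cite{BNQ} prove number rigidity for several processes on the line. The real eigenvalues alone can be studied as annihilating Brownian motions \cite{TZ1} (see also \cite{Sn}), but this description does not include the other eigenvalues. To our knowledge none of the results of Section~\ref{sec:gin} was known for the full process.

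In the general part of the paper we compare two Pfaffian processes by revealing them one small piece at a time. The difference of the conditional intensities is a bilinear expression in the difference of the kernels, and its coefficients are cofactors divided by probabilities. These coefficients can be very large, but on averaging the probabilities cancel. A square root, used as in the fractional moment method of Aizenman and Molchanov \cite{AM}, then reduces everything to a bound on sums of cofactors. For ensembles of real matrices the cofactors are values of characteristic polynomials and of their signs. We obtain this from the anticommuting form, due to Sommers and Wieczorek \cite{SW}, of the Pfaffian identities in \cite{Si,BS}.

We then turn to the real Ginibre ensemble. The eigenvalues of an $N\times N$ matrix can be coupled to agree exactly with the limiting process up to distance $O(\sqrt{\log N})$ from the edge of the spectrum. The limiting process decouples at a Gaussian rate, has a trivial tail, and is isomorphic as a flow to a Poisson process. Finally, the eigenvalues outside a bounded set determine the number inside, but not how many of those are real. This is the analog of a theorem of Ghosh and Peres \cite{GP} on the complex Ginibre ensemble, and the last step of its proof follows \cite{GP,DHLM}. As in \cite{BS}, we take $N$ even. We make no attempt to optimize exponents.

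Section~\ref{sec:cof} defines the cofactors, and Section~\ref{sec:tv} states the comparison theorem. Section~\ref{sec:wt} evaluates the cofactors for ensembles associated to weights. The results on the real Ginibre ensemble are stated in Section~\ref{sec:gin}, and all proofs are in Section~\ref{sec:proofs}. Appendix~\ref{app} supplies two moment estimates.

\section{Pfaffian Point Processes and Their Cofactors}\label{sec:cof}

We begin with a finite set $\X$ of \emph{sites}, each with a mass $\lambda_s>0$. An \emph{index} is a pair $\alpha=(s,i)$ with $s\in\X$ and $i\in\{1,2\}$. Let $K$ be a complex antisymmetric matrix whose rows and columns are labeled by indices. A random set $\xi\subseteq\X$ is a \emph{Pfaffian process with kernel $K$} if
\[
\Pp(S\subseteq\xi)=\Pf(K_S)\prod_{s\in S}\lambda_s\qquad(S\subseteq\X),
\]
where $K_S$ is the submatrix on the indices of the sites in $S$.

Take anticommuting variables $\psi_\alpha$. Define a linear functional on the algebra they generate by $\la1\ra=1$ and $\la\psi_{\alpha_1}\cdots\psi_{\alpha_{2k}}\ra=\Pf[K_{\alpha_i\alpha_j}]$, with value $0$ on odd monomials. Expansion of a Pfaffian along its first row gives
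\begin{equation}\label{eq:wick}
\la\psi_\beta F\ra=\sum_\alpha K_{\beta\alpha}\la\partial_\alpha F\ra,
\end{equation}
where $\partial_\alpha$ is the left derivative in $\psi_\alpha$. For $x\subseteq\Lambda\subseteq\X$ we set
\[
\eta_s=\lambda_s\psi_{s1}\psi_{s2},\qquad I^\Lambda_x=\prod_{s\in x}\eta_s\prod_{s\in\Lambda\setminus x}(1-\eta_s).
\]
By inclusion and exclusion, $\Pp(\xi\cap\Lambda=x)=\la I_x^\Lambda\ra$. The \emph{cofactors} of $\xi$ are the numbers
\[
m_{\alpha\beta}(y)=\la\psi_\alpha\psi_\beta I^{\X}_y\ra\qquad(y\subseteq\X).
\]
Since $I_x^\Lambda$ is the sum of the $I_y^\X$ with $y\cap\Lambda=x$,
\begin{equation}\label{eq:marg}
\la\psi_\alpha\psi_\beta I_x^\Lambda\ra=\sum_{y\cap\Lambda=x}m_{\alpha\beta}(y).
\end{equation}
In particular $K_{\alpha\beta}=\sum_y m_{\alpha\beta}(y)$.

Now partition $\X$ into \emph{cells} $Q_1,\dots,Q_J$, each of mass at most $2$. We write $\alpha\in Q$ if the site of $\alpha$ lies in $Q$. A function $\omega\ge1$ on cells \emph{controls} $\xi$ if, for all cells $Q$ and $Q'$,
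\begin{equation}\label{eq:control}
\sum_{y\subseteq\X}\ \max_{\alpha\in Q,\ \beta\in Q'}|m_{\alpha\beta}(y)|\le\omega(Q)\,\omega(Q').
\end{equation}

\begin{rem}
By \eqref{eq:marg}, control passes to the restriction of $\xi$ to a union of cells. It also passes to the union of independent copies of $\xi\cap A$ and $\xi\cap B$, where $A$ and $B$ are disjoint unions of cells. Indeed, the kernel of this union is $K_A\oplus K_B$ and its functional factors. A cofactor is then either zero or a cofactor of one restriction times a probability for the other.
\end{rem}

\section{Total Variation in Terms of the Kernel}\label{sec:tv}

Let $\xi$ and $\xi'$ be Pfaffian processes with the same sites and masses, with kernels $K,K'$ and functionals $\la\cdot\ra,\la\cdot\ra'$. We write $\dtv$ for the total variation distance between laws, and set
\[
\kappa(Q,Q')=\max_{\alpha\in Q,\ \beta\in Q'}|K_{\alpha\beta}-K'_{\alpha\beta}|,\qquad\delta=\max_s\lambda_s.
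\]

\begin{thm}\label{thm:tv}
If $\omega$ controls both $\xi$ and $\xi'$, then
\[
\dtv(\xi,\xi')\le400\sum_{j=1}^J\omega(Q_j)^4\big(\varepsilon_j^{2/3}+\delta\big),
\]
where
\[
\varepsilon_j=\sum_{i,i'\le j}\sqrt{\kappa(Q_i,Q_{i'})\,\omega(Q_i)\,\omega(Q_{i'})}.
\]
\end{thm}

\begin{rem}
The term $\delta$ disappears in a continuum limit. The order of the cells is arbitrary, and a suitable order will let us treat unbounded regions.
\end{rem}

The proof rests on the following identity. It is a resolvent identity for conditional kernels, whose Pfaffian form goes back to Rains \cite{R}.

\begin{prop}\label{prop:id}
Let $x\subseteq\Lambda$ and $z\notin\Lambda$. Put $I=I_x^\Lambda$, suppose that $\la I\ra$ and $\la I\ra'$ are positive, and set
\[
a_\alpha=\frac{\la\partial_\alpha(\psi_{z1}I)\ra}{\la I\ra},\qquad a'_\beta=\frac{\la\partial_\beta(\psi_{z2}I)\ra'}{\la I\ra'}.
\]
Then
\[
\Pp(z\in\xi\mid\xi\cap\Lambda=x)-\Pp(z\in\xi'\mid\xi'\cap\Lambda=x)=\lambda_z\sum_{\alpha,\beta}a_\alpha(K-K')_{\alpha\beta}\,a'_\beta.
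\]
\end{prop}

\section{Cofactors of Ensembles Associated to Weights}\label{sec:wt}

Let $H$ be the open upper half plane. For a configuration $x\subset\R\cup H$, let $\hat x$ be the union of $x$ and its complex conjugate, and let $\deg x$ be the cardinality of $\hat x$. When $x$ is finite, $p_x$ is the monic polynomial with zero set $\hat x$, and $\Delta(\hat x)$ is the Vandermonde determinant of these zeros.

Let $\nu$ be a measure on $\R\cup H$. The \emph{ensemble of degree $n$ associated to $\nu$} gives the configurations with $L$ real and $M$ nonreal points, $L+2M=n$, the measure
\[
\frac{1}{Z_n\,L!\,M!}\,|\Delta(\hat x)|\prod_{s\in x}d\nu(s),
\]
where $Z_n$ makes the total mass equal to $1$. We take $\nu$ of the form
\begin{equation}\label{eq:nu}
d\nu=w\,d\lambda\ \text{ on }\R,\qquad d\nu=2w^2\,d\lambda\ \text{ on }H,
\end{equation}
with a positive weight $w$ and a reference measure $\lambda$.

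In this section $\lambda$ is supported on a finite set $\X$ with an even number of real points. We write $W(x)=|\Delta(\hat x)|\prod_{s\in x}\nu(\{s\})$. For real $s$ we call $(s,2)$ a \emph{sign index}, with position $s$. Every other index $\alpha$ is a \emph{polynomial index}, with the position and coefficient below.
\[
\begin{array}{c|ccc}
\alpha&(s,1),\ s\in\R&(s,1),\ s\in H&(s,2),\ s\in H\\\hline
\text{position}&s&s&\bar s\\
\text{coefficient }w_\alpha&w(s)&\sqrt2\,w(s)&i\sqrt2\,w(s)
\end{array}
\]

\begin{prop}\label{prop:cof}
Let $N\ge2$ be even and $Z_N>0$. The ensemble of degree $N$ is a Pfaffian process with a kernel whose cofactors are as follows. If $\alpha$ and $\beta$ have positions $u$ and $v$, then $Z_N\,m_{\alpha\beta}(y)/W(y)$ equals
\begin{enumerate}
\item $w_\alpha w_\beta\,(v-u)\,p_y(u)p_y(v)\,\mathbf 1_{\deg y=N-2}$ for two polynomial indices;
\item $w_\alpha\,p_y(u)\sgn p_y(v)\,\mathbf 1_{\deg y=N-1}$ for a polynomial index $\alpha$ and a sign index $\beta$;
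\item $\sgn(u-v)\sgn p_y(u)\sgn p_y(v)\,\mathbf 1_{\deg y=N}$ for two sign indices.
\end{enumerate}
\end{prop}

\begin{rem}
Summing the first formula over $y$ gives the expression for the kernel found by Akemann, Phillips and Sommers \cite{APS}. The signs in the other two are the spin variables of Tribe and Zaboronski \cite{TZ2}. What we need is that the formulas hold before summation.
\end{rem}

\section{The Real Ginibre Ensemble}\label{sec:gin}

From now on $\lambda$ is Lebesgue measure on $\R$ plus Lebesgue measure on $H$, and
\[
w(\zeta)=e^{-\re(\zeta^2)/2}\sqrt{\erfc(\sqrt2\,|\im\zeta|)}\ \le\ e^{-|\zeta|^2/2}.
\]
Let $\xi_n$ be the set of eigenvalues in $\R\cup H$ of an $n\times n$ matrix with independent standard real Gaussian entries. By \cite{LeS,E}, $\xi_n$ is the ensemble of degree $n$ associated to \eqref{eq:nu}, and
\begin{equation}\label{eq:Z}
Z_n=\prod_{j=1}^n2^{j/2}\,\Gamma(j/2).
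\end{equation}
By \cite{BS}, as $N\to\infty$ through even values, $\xi_N$ converges in distribution to a point process $\xi$ whose law is invariant under real shifts. We call $\xi$ the \emph{real Ginibre process}. The letter $C$ denotes absolute constants, whose values may change.

\subsection{Up to the Edge}

The spectrum of an $N\times N$ matrix fills a disc of radius $\sqrt N$. Let $B_r=\{\zeta:|\zeta|\le r\}$.

\begin{thm}\label{thm:edge}
For even $N$ and $0\le d\le\sqrt N$,
\[
\dtv\big(\xi_N\cap B_{\sqrt N-d},\ \xi\cap B_{\sqrt N-d}\big)\le CN^6e^{-d^2/10}.
\]
\end{thm}

\subsection{Decoupling}

A \emph{cell} is now a square $Q=[a,a+1)\times[b,b+1)$ with integers $a$ and $b\ge0$. We put $\|Q\|=1+\sup_{\zeta\in Q}|\zeta|$. Let $\dep(A,B)$ be the total variation distance between the joint law of $(\xi\cap A,\xi\cap B)$ and the product of its marginals. This is the $\beta$-mixing coefficient of the two regions.

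\begin{thm}\label{thm:mix}
For any unions of cells $A$ and $B$, bounded or not,
\[
\dep(A,B)\le C\sum_{Q\subseteq A}\|Q\|^4\,e^{-\dist(Q,B)^2/15}.
\]
In particular, for positive integers $k$ and $d$,
\begin{equation}\label{eq:strip}
\dep\big((-\infty,0)\times[0,k),\ [d,\infty)\times[0,\infty)\big)\le Ck^5e^{-d^2/15}.
\end{equation}
\end{thm}

\begin{cor}\label{cor:tail}
The tail $\sigma$-algebra $\bigcap_r\sigma(\xi\setminus B_r)$ is trivial.
\end{cor}

\begin{thm}\label{thm:bern}
The flow of real shifts on the real Ginibre process is a Bernoulli flow of infinite entropy. That is, there is a measure preserving bijection, defined almost everywhere and commuting with shifts, between $\xi$ and a Poisson process on $\R$.
\end{thm}

\subsection{Conditioning on the Exterior}

Fix a smooth $\phi:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

\begin{thm}\label{thm:dlr}
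Let $\Lambda\subset\R\cup H$ be a bounded Borel set.
\begin{enumerate}
\item Almost surely $\deg(\xi\cap\Lambda)$ equals a measurable function $n$ of $\xi\setminus\Lambda$.
\item Almost surely the limit
\[
h(\zeta)=\lim_{j\to\infty}\sum_{\mu\in\widehat{\xi\setminus\Lambda}}\phi(2^{-j}|\mu|)\log|1-\zeta/\mu|
\]
exists for every $\zeta\in\Lambda$. Given $\xi\setminus\Lambda$, the law of $\xi\cap\Lambda$ is the ensemble of degree $n$ on $\Lambda$ with weight $e^hw$.
\end{enumerate}
\end{thm}

\begin{rem}
If $\Lambda$ is a half disc centered on the real axis, every splitting $n=L+2M$ into real eigenvalues and conjugate pairs therefore has positive conditional probability.
\end{rem}

\section{Proofs}\label{sec:proofs}

\subsection{The Proofs of Proposition~\ref{prop:id} and Theorem~\ref{thm:tv}}

\begin{proof}[Proof of Proposition~\ref{prop:id}]
Put $F=\psi_{z1}I$ and $G=\psi_{z2}I$, and let $f_\alpha=\la\psi_\alpha F\ra/\la I\ra$ and $g_\alpha=\la\psi_\alpha G\ra'/\la I\ra'$. By \eqref{eq:wick}, $f=Ka$ and $g=K'a'$. Thus
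\[
\sum_{\alpha,\beta}a_\alpha(K-K')_{\alpha\beta}a'_\beta=-\sum_\alpha(f_\alpha a'_\alpha+a_\alpha g_\alpha).
\]
We evaluate the right side one site $u$ at a time. If $u\notin\Lambda\cup\{z\}$, then $a$ and $a'$ vanish at $u$. If $u\in x$, then $f$ and $g$ vanish at $u$. If $u\in\Lambda\setminus x$, the factor $1-\eta_u$ gives
\[
\partial_{u1}F=-\lambda_u\psi_{u2}F,\qquad\partial_{u2}F=\lambda_u\psi_{u1}F,
\]
and the same holds for $G$. The contribution of $u$ is then a multiple of
\[
-f_{u1}g_{u2}+f_{u2}g_{u1}-f_{u2}g_{u1}+f_{u1}g_{u2}=0.
\]
Finally, $a_{z1}=a'_{z2}=1$ and $a_{z2}=a'_{z1}=0$, so $z$ contributes $-f_{z2}-g_{z1}$. The two conditional probabilities are $-\lambda_zf_{z2}$ and $\lambda_zg_{z1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
Let $k_j=\lfloor\min(\varepsilon_j^{-2/3},\delta^{-1})\rfloor$. We may assume that every $k_j\ge1$, since otherwise the claimed bound exceeds $1$. Divide $Q_j$ into at most $k_j$ pieces of mass at most $4/k_j$, by closing each piece as soon as its mass reaches $2/k_j$. List the pieces of $Q_1$, then those of $Q_2$, and so on.

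We couple $\xi$ and $\xi'$ one piece at a time, using a maximal coupling of the conditional laws for as long as they agree. Let $U\subseteq Q_j$ be a piece and let $\Lambda$ be the union of the earlier pieces. Write $P(x)$ and $P'(x)$ for the laws on $\Lambda$, and $\pi_x,\pi'_x$ for the conditional laws on $U$. The probability that the first disagreement occurs in $U$ is at most
\begin{equation}\label{eq:step}
\sum_x\min(P(x),P'(x))\,\dtv(\pi_x,\pi'_x).
\end{equation}

Let $\pi,\pi'$ be laws on subsets $y$ of $U$. Their distance is at most $\sum_{y\ne\emptyset}|\pi(y)-\pi'(y)|$. Separating the singletons, and using $|y|+1\le\frac32|y|(|y|-1)$ for $|y|\ge2$, we get
\begin{equation}\label{eq:two}
\dtv(\pi,\pi')\le\sum_{z\in U}|\pi(z\in y)-\pi'(z\in y)|+\tfrac32(\E_\pi+\E_{\pi'})\big[|y|(|y|-1)\big].
\end{equation}
Write $\omega_j=\omega(Q_j)$. On $Q_j$ the entries of both kernels are at most $\omega_j^2$ in modulus, so the two point functions are at most $3\omega_j^4$. The last term of \eqref{eq:two} therefore contributes at most $9\omega_j^4\lambda(U)^2$ to \eqref{eq:step}.

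For the first term, use the notation of Proposition~\ref{prop:id} and set
\[
X_Q(x)=\max_{z\in U}\sum_{\alpha\in Q}|a_\alpha|,\qquad X'_Q(x)=\max_{z\in U}\sum_{\beta\in Q}|a'_\beta|.
\]
These vanish unless $Q$ is one of $Q_1,\dots,Q_j$. The first term of \eqref{eq:two} is at most $\lambda(U)\sum_{Q,Q'}\kappa(Q,Q')X_QX'_{Q'}$. For $u\in\Lambda$,
\[
P(x)\,|a_{ui}|=\lambda_u\,\big|\la\psi_{u,3-i}\,\psi_{z1}\,I^{\Lambda\setminus u}_{x\setminus u}\ra\big|.
\]
As $x$ varies, each set $x\setminus u$ occurs at most twice. There are two values of $i$, and $\lambda(Q)\le2$. So \eqref{eq:marg} and \eqref{eq:control} give
\[
\sum_xP(x)X_Q(x)\le1+8\,\omega(Q)\,\omega_j\le9\,\omega(Q)\,\omega_j,
\]
where the $1$ accounts for $a_{z1}$. The same bound holds for $P'$ and $X'_Q$.

A total variation distance is at most $1$, so we may truncate the first term of \eqref{eq:two} at $1$. Now $\min(P,P')\le\sqrt{PP'}$, and $\min(1,\sum t_i)\le\sum\sqrt{t_i}$ for nonnegative $t_i$. By the Cauchy--Schwarz inequality, this term contributes at most
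\[
\sqrt{\lambda(U)}\sum_{Q,Q'}\sqrt{\kappa(Q,Q')}\sum_x\sqrt{P(x)X_Q(x)}\sqrt{P'(x)X'_{Q'}(x)}\le9\sqrt{\lambda(U)}\,\omega_j\varepsilon_j
\]
to \eqref{eq:step}. Summing over the pieces of $Q_j$ gives at most
\[
18\sqrt{k_j}\,\omega_j\varepsilon_j+144\,\omega_j^4/k_j.
\]
The theorem follows because $\sqrt{k_j}\,\varepsilon_j\le\varepsilon_j^{2/3}$ and $1/k_j\le2(\varepsilon_j^{2/3}+\delta)$.
\end{proof}

\subsection{The Proof of Proposition~\ref{prop:cof}}

Take anticommuting generators $\theta_0,\dots,\theta_{N-1}$, and one more generator $\chi_s$ for each real site. Put $\varphi(\zeta)=\sum_k\theta_k\zeta^k$. The coefficient of $\theta_0\cdots\theta_{N-1}$ in $\varphi(\zeta_1)\cdots\varphi(\zeta_N)$ is $\prod_{i<j}(\zeta_j-\zeta_i)$. Define a linear functional $\mathcal B$ by
\[
\mathcal B[\theta_0\cdots\theta_{N-1}\,\chi_{t_1}\cdots\chi_{t_{2k}}]=\Pf[\sgn(t_i-t_j)]=\prod_{i<j}\sgn(t_i-t_j),
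\]
with value $0$ on monomials which omit some $\theta_k$ or have odd degree in $\chi$. We realize $\psi_\alpha$ as $w_\alpha\varphi(u)$ for a polynomial index with position $u$, and as $\chi_s$ for the sign index $(s,2)$. We claim that
\begin{equation}\label{eq:B}
\mathcal B\Big[\prod_{s\in x}\eta_s\Big]=W(x)\,\mathbf 1_{\deg x=N}.
\end{equation}
To see this, list the $L$ real points of $x$ first, in increasing order. Moving the $\chi_s$ to the right gives the sign $(-1)^{L(L-1)/2}$, and evaluating them gives the same sign. In the Vandermonde determinant, each nonreal $s$ gives a factor $\bar s-s$, which becomes positive on multiplication by the $i$ in $w_{(s,2)}$. The remaining factors are positive or occur in conjugate pairs. This proves \eqref{eq:B}.

Set
\[
\la F\ra=Z_N^{-1}\,\mathcal B\Big[F\prod_{s\in\X}(1+\eta_s)\Big]=Z_N^{-1}\,\mathcal B\big[F\,e^{\sum_s\eta_s}\big].
\]
Since $\eta_s^2=0$, \eqref{eq:B} gives $\la1\ra=1$ and $\la\prod_{s\in S}\eta_s\ra=\Pp(S\subseteq\xi)$, where $\xi$ here denotes the ensemble of degree $N$. The number of real sites is even, so the matrix $[\sgn(s-t)]$ on these sites is invertible. Hence $\mathcal B$, and with it $\la\cdot\ra$, is a Berezin integral against the exponential of a quadratic form. By Wick's theorem \cite[Appendix A]{CSS}, the moments of the $\psi_\alpha$ are the Pfaffians of $K_{\alpha\beta}=\la\psi_\alpha\psi_\beta\ra$. So $\xi$ is Pfaffian with this kernel.

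Since $\eta_s(1+\eta_s)=\eta_s$ and $(1-\eta_s)(1+\eta_s)=1$,
\[
Z_N\,m_{\alpha\beta}(y)=\mathcal B\Big[\psi_\alpha\psi_\beta\prod_{s\in y}\eta_s\Big].
\]
For two polynomial indices, adjoining $u$ and $v$ to $\hat y$ multiplies the Vandermonde determinant by $(v-u)p_y(u)p_y(v)$. This gives the first formula.

For the second, both sides vanish if $v\in y$. Otherwise \eqref{eq:B} gives $\mathcal B[\varphi(v)\chi_v\prod_{s\in y}\eta_s]=|p_y(v)|W(y)$ when $\deg y=N-1$. Replacing $\varphi(v)$ by $\varphi(u)$ multiplies this by $p_y(u)/p_y(v)$.

For the third, inserting $\chi_u\chi_v$ multiplies \eqref{eq:B} by $\sgn(u-v)$ and by $\sgn(u-s)\sgn(v-s)$ for each real $s\in y$. \qed

\subsection{The Proofs of Theorem~\ref{thm:edge} and Theorem~\ref{thm:mix}}

Let $\E_n$ denote expectation for the $n\times n$ matrix, and let $p$ be its monic characteristic polynomial. Put $G_n=2^{n/2}\Gamma(\frac{n+1}2)/\sqrt\pi$, the $n$th absolute moment of a standard Gaussian. From \eqref{eq:Z} and the duplication formula,
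\begin{equation}\label{eq:ratio}
Z_N/Z_{N-1}=\sqrt{2\pi}\,G_{N-1},\qquad Z_N/Z_{N-2}=2\sqrt{2\pi}\,(N-2)!.
\end{equation}
We may assume $N\ge4$. For $u,v\in\C$ (real whenever they occur inside a sign), define
\begin{align*}
D_N(u,v)&=(v-u)\frac{Z_{N-2}}{Z_N}\,\E_{N-2}[p(u)p(v)],\\
S_N(u,v)&=\frac{Z_{N-1}}{Z_N}\,\E_{N-1}[p(u)\sgn p(v)],\\
T_N(u,v)&=\E_N[\sgn p(u)\sgn p(v)].
\end{align*}
Let $K^N$ be the antisymmetric kernel on the indices of $\R\cup H$ whose entries, in the three cases of Proposition~\ref{prop:cof}, are $w_\alpha w_\beta D_N$, $w_\alpha S_N$ and $\sgn(u-v)T_N$. Define $K^\infty$ in the same way from
\[
D=\frac{(v-u)e^{uv}}{2\sqrt{2\pi}},\qquad S=\frac{e^{uv-v^2/2}}{\sqrt{2\pi}},\qquad T=\erfc\Big(\frac{|u-v|}{\sqrt2}\Big).
\]
Up to normalization, this is the limiting kernel of \cite{BS}.

\begin{lemma}\label{lem:ker}
Let $\alpha$ and $\beta$ be indices of sites $s$ and $t$.
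\begin{enumerate}
\item $|K^\infty_{\alpha\beta}|\le C(1+|s|+|t|)\,e^{-|s-t|^2/2}$.
\item If $|s|,|t|\le\sqrt N-d$ and $d\ge1$, then $|K^N_{\alpha\beta}-K^\infty_{\alpha\beta}|\le CN^{3/2}e^{-d^2/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $w(u)w(v)|e^{uv}|\le e^{-|u-\bar v|^2/2}$. Also $|u-\bar v|\ge|s-t|$ for $u\in\{s,\bar s\}$ and $v\in\{t,\bar t\}$. With $\erfc(a)\le e^{-a^2}$ for $a\ge0$, this gives the first statement.

By \eqref{eq:m2} and \eqref{eq:ratio}, $D_N$ is obtained from $D$ by keeping the terms of degree at most $N-2$ in the series for $e^{uv}$. To find $S_N$ and $T_N$, note that $\sgn p$ jumps by $2\sgn q(a)$ at a real zero $a$, where $p(\zeta)=(\zeta-a)q(\zeta)$. Removing this zero from the ensemble of degree $n$ leaves the ensemble of degree $n-1$, weighted by $(Z_{n-1}/Z_n)\,w(a)|q(a)|\,da$. Sum the jumps over $(v,\infty)$ for $S_N$ and over $(u,v)$ for $T_N$. Since $\E_{N-1}p(u)=u^{N-1}$, we obtain
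\begin{align*}
S_N(u,v)&=\frac{u^{N-1}}{\sqrt{2\pi}\,G_{N-1}}+2\int_v^\infty D_N(u,a)\,w(a)\,da,\\
T_N(u,v)&=1-2\int_u^vS_N(a,u)\,w(a)\,da\qquad(u\le v).
\end{align*}
The functions $D,S,T$ satisfy the same equations without the term $u^{N-1}$.

Let $r=\sqrt N-d$. For $k\ge N-1$ and $|u|\le r$, the inequalities $k!\ge(k/e)^k$ and $\log a\le a-1$ give
\[
\frac{w(u)|u|^k}{\sqrt{k!}}\le\pi_k:=e^{-(\sqrt k-r)^2/2}.
\]
Comparison with an integral gives
\[
\sigma:=\sum_{k\ge N-1}\sqrt{k+1}\,\pi_k\le CNe^{-d^2/3}.
\]
For $|u|,|v|\le r$ we have $w(u)w(v)|D_N-D|\le C\sigma$. Next, \eqref{eq:G} gives $G_k\le\sqrt{k!}$ and $G_{N-1}^{-1}\le C\sqrt{N/(N-1)!}$. Integrating the omitted terms of the series one at a time, we find
\[
w(u)|S_N-S|\le C\sqrt N\,\pi_{N-1}+\sum_{k\ge N-1}(r+\sqrt{k+1})\,\pi_k\le C\sigma.
\]
Finally, $|T_N-T|\le Cr\sigma$.
\end{proof}

To apply Theorem~\ref{thm:tv} we discretize. Divide $[-\ell,\ell]$ into intervals of length $1/\ell$, and $[-\ell,\ell]\times[0,\ell]$ into squares of side $1/\ell$. Take their centers as sites, with masses $1/\ell$ and $1/\ell^2$ respectively. There are $2\ell^2$ real sites, and each cell has mass at most $2$. Let $\xi_N^\ell$ be the ensemble of degree $N$ with weight $w$ on these sites, with the kernel of Proposition~\ref{prop:cof}.

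\begin{lemma}\label{lem:disc}
Fix $N$ and a finite union of cells, and let $\ell\to\infty$.
\begin{enumerate}
\item If each point of $\xi_N^\ell$ is moved to an independent uniform position in its interval or square, the result converges to $\xi_N$ in total variation.
\item On the given cells, the difference between the kernel of $\xi_N^\ell$ and $K^N$ tends uniformly to $0$.
\item For large $\ell$, the restriction of $\xi_N^\ell$ to the given cells is controlled by $\omega(Q)=C\|Q\|$, with $C$ independent of $N$ and of the cells.
\end{enumerate}
\end{lemma}

\begin{proof}
Sums over $y$ with weight $W(y)$ are Riemann sums. The integrands which occur below are continuous almost everywhere and are dominated by a polynomial times a Gaussian, so the sums converge. In particular the partition functions converge. The densities in the first statement then converge almost everywhere, and Scheff\'e's lemma applies.

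If $u_\ell\to u$ and $v_\ell\to v$, the same argument shows that the sums defining the kernel converge to $D_N(u,v)$, $S_N(u,v)$ and $T_N(u,v)$. These functions are continuous, so the convergence is uniform on bounded sets. This proves the second statement.

For the third, let $M_Q(p)=\sup_{\zeta\in Q}e^{-|\zeta|^2/2}|p(\zeta)|$. By Proposition~\ref{prop:cof}, the upper limit of the left side of \eqref{eq:control} is at most
\begin{multline*}
C(\|Q\|+\|Q'\|)\frac{Z_{N-2}}{Z_N}\,\E_{N-2}[M_Q(p)M_{Q'}(p)]\\
+C\,\frac{Z_{N-1}}{Z_N}\,\E_{N-1}[M_Q(p)+M_{Q'}(p)]+1.
\end{multline*}
The function $a\mapsto p(\zeta+a)e^{-\bar\zeta a}$ is entire. The mean value inequality therefore bounds $M_Q(p)^k$, for $k=1,2$, by $C$ times the integral of $e^{-k|\zeta|^2/2}|p(\zeta)|^k$ over the unit neighborhood of $Q$. By Lemma~\ref{lem:mom},
\[
\E_nM_Q(p)^2\le C\,n!,\qquad\E_nM_Q(p)\le C\,G_n\|Q\|.
\]
With \eqref{eq:ratio} and the Cauchy--Schwarz inequality, the upper limit is at most $C\|Q\|\|Q'\|$.
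\end{proof}

Moving the points as in Lemma~\ref{lem:disc} keeps each of them in its cell and cannot increase total variation distances. So on finitely many cells, Theorem~\ref{thm:tv} passes to the limit $\ell\to\infty$ with $\delta=0$, with $\omega(Q)=C\|Q\|$, and with $\kappa$ computed from the kernels $K^N$. This applies to a pair $\xi_N,\xi_{N'}$. By the remark in Section~\ref{sec:cof}, it also applies to $\xi_N\cap(A\cup B)$ and the union of independent copies of $\xi_N\cap A$ and $\xi_N\cap B$.

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
We may assume $d\ge3$. Compare $\xi_N$ with $\xi_{N'}$, for even $N'\ge N$, on the cells which meet $B_{\sqrt N-d}$. There are at most $CN$ of these, and they lie in $B_{\sqrt N-d+2}$. On them $\omega\le C\sqrt N$, and Lemma~\ref{lem:ker} gives $\kappa\le CN^{3/2}e^{-(d-2)^2/3}$ when $N'$ is large. Hence
\[
\varepsilon_j\le CN^{13/4}e^{-(d-2)^2/6},
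\]
and the distance is at most $CN^{3+13/6}e^{-(d-2)^2/9}\le CN^6e^{-d^2/10}$. In particular the laws of the $\xi_N$ on any bounded set form a Cauchy sequence in total variation. Their limit is the law of $\xi$, and the theorem follows on letting $N'\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Put $d_Q=\dist(Q,B)$ and $\Theta=\sum_{Q\subseteq A}\|Q\|^4e^{-d_Q^2/15}$. We may assume $\Theta\le1$, and then $A$ and $B$ are disjoint. The coefficient $\dep(A,B)$ is the supremum of its values on finite unions of cells contained in $A$ and $B$, and shrinking $A$ and $B$ does not increase $\Theta$. So we may assume that both are bounded.

Compare $\xi_N\cap(A\cup B)$ with the union of independent copies of its two parts, and let $N\to\infty$ using Theorem~\ref{thm:edge}. Here $\kappa$ vanishes unless one cell lies in $A$ and the other in $B$. In that case Lemma~\ref{lem:ker} gives, in the limit,
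\[
\kappa(Q,Q')\le C\|Q\|\|Q'\|\,e^{-\dist(Q,Q')^2/2}.
\]
List the cells of $B$ first. For these, $\varepsilon_j=0$. Then list the cells of $A$ in order of \emph{decreasing} distance from $B$. Since $\|Q'\|\le C\|Q\|(1+\dist(Q,Q'))$, each $Q\subseteq A$ satisfies
\[
\sum_{Q'\subseteq B}\|Q\|\|Q'\|\,e^{-\dist(Q,Q')^2/4}\le C\|Q\|^2e^{-d_Q^2/5}.
\]
If $Q_j\subseteq A$, all earlier cells $Q$ of $A$ have $d_Q\ge d_{Q_j}$. Therefore
\[
\varepsilon_j\le C\,\Theta\,e^{-d_{Q_j}^2/10}\le Ce^{-d_{Q_j}^2/10},
\]
and Theorem~\ref{thm:tv} gives $\dep(A,B)\le C\Theta$.

For \eqref{eq:strip}, $\Theta$ is at most $\sum_{a\ge0}k(a+k+2)^4e^{-(a+d)^2/15}$.
\end{proof}

\subsection{The Proofs of Corollary~\ref{cor:tail} and Theorem~\ref{thm:bern}}

Let $A$ be a finite union of cells, and let $B$ be the union of the cells not contained in $B_r$. By Theorem~\ref{thm:mix}, $\dep(A,B)\to0$ as $r\to\infty$. A tail event is therefore independent of $\xi\cap A$ for every such $A$, and hence independent of itself. This proves Corollary~\ref{cor:tail}.

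For Theorem~\ref{thm:bern} we use three classical facts.
\begin{enumerate}
\item[(a)] A stationary sequence with finitely many values whose $\beta$-mixing coefficients tend to $0$ is isomorphic to a Bernoulli shift \cite{FO}.
\item[(b)] A transformation which is Bernoulli on each member of an increasing, generating sequence of invariant $\sigma$-algebras is Bernoulli \cite{O1}.
\item[(c)] Two flows whose time one maps are Bernoulli shifts of infinite entropy are isomorphic \cite{O2}.
\end{enumerate}
Let $\tau$ be the shift by $1$. Choose increasing finite partitions $\mathcal P_k$ such that $\mathcal P_k$ depends only on $\xi\cap([0,1)\times[0,k))$, and such that together they generate the $\sigma$-algebra of $\xi\cap([0,1)\times[0,\infty))$. By \eqref{eq:strip} and (a), $\tau$ is Bernoulli on the invariant $\sigma$-algebra generated by $\mathcal P_k$. By (b), $\tau$ is Bernoulli.

It remains to check that the entropy is infinite. Divide $[0,1)$ into $k$ equal intervals. Let $U\in\{1,\dots,k\}$ label the one containing the leftmost real point of $\xi$ in $[0,1)$, with $U=0$ if there is no such point. The real points have intensity $1/\sqrt{2\pi}<1$ \cite{BS}, so $\Pp(U=j)\le1/k$ for $j\ge1$. The entropy of $U$ is thus at least $b\log k$, where $b=\Pp(U\ne0)>0$ does not depend on $k$.

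By \eqref{eq:strip} there is an integer $d$, also independent of $k$, with the following property. The variable $U$ can be coupled, with error probability at most $b/2$, to a copy of itself which is independent of its past under $\tau^d$. By Fano's inequality, the conditional entropy of $U$ given this past is at least $(b/2)\log k-\log2$. So $\tau^d$, and hence $\tau$, has infinite entropy. The Poisson flow also has these properties, and (c) completes the proof. \qed

\subsection{The Proof of Theorem~\ref{thm:dlr}}

We use the following consequence of the main theorem of \cite{CES}. Let $f$ be smooth, real and compactly supported, with $f(\bar z)=f(z)$, and put
\[
L_N(f)=\sum_{\mu\in\hat\xi_N}f(\mu/\sqrt N)-\frac N\pi\int_{|z|<1}f.
\]
Then $\E L_N(f)^2$ is bounded in $N$. If $f$ is supported in the open unit disc, the variance of $L_N(f)$ tends to $\frac1{2\pi}\int|\nabla f|^2$.

Take $N=4^{j+2}$. By Theorem~\ref{thm:edge} we may couple $\xi_N$ with $\xi$ so that they agree on $B_{\sqrt N/2}$, except with probability $CN^6e^{-N/40}$.

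Given $\epsilon>0$, choose a smooth radial $f$ supported in $B_{1/2}$, equal to $1$ near the origin, with $\int|\nabla f|^2<\epsilon^3$. This is possible because a point in the plane has capacity zero. For large $j$, Chebyshev's inequality and the coupling show that
\[
\deg(\xi\cap\Lambda)+\sum_{\mu\in\widehat{\xi\setminus\Lambda}}f(\mu/\sqrt N)
\]
is within $\epsilon$ of a constant with probability at least $1-\epsilon$. Thus $\deg(\xi\cap\Lambda)$ is a limit in probability of functions of $\xi\setminus\Lambda$. This proves the first statement.

For the second, let $g$ be a smooth radial function with compact support which vanishes near the origin. Put $f_k(z)=g(z)\re z^{-k}$ for $k=1,2$. These have integral $0$ over the unit disc. Expand the logarithm to second order, and recall that $\hat\xi_N$ has $N$ points and is invariant under conjugation. For large $N$ this gives
\begin{equation}\label{eq:log}
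\sup_{\zeta\in\Lambda}\Big|\sum_{\mu\in\hat\xi_N}g\Big(\frac\mu{\sqrt N}\Big)\log\Big|1-\frac\zeta\mu\Big|\Big|\le C_{\Lambda,g}\,\frac{1+|L_N(f_1)|+|L_N(f_2)|}{\sqrt N}.
\end{equation}
The right side exceeds $N^{-1/4}$ with probability $O(N^{-1/2})$.

Let $h_j$ be the sum whose limit defines $h$. Taking $g(z)=\phi(4|z|)-\phi(8|z|)$ in \eqref{eq:log} bounds the increment $h_j-h_{j-1}$ on the event that the coupling succeeds. By the Borel--Cantelli lemma, the series of increments almost surely converges uniformly on $\Lambda$. So $h$ exists.

Given $\xi_N\setminus\Lambda$, the law of $\xi_N\cap\Lambda$ is the ensemble on $\Lambda$ of degree $\deg(\xi_N\cap\Lambda)$ with weight $e^{h^N}w$, where
\[
h^N(\zeta)=\sum_{\mu\in\widehat{\xi_N\setminus\Lambda}}\log|1-\zeta/\mu|.
\]
This follows by factoring the Vandermonde determinant. With probability tending to $1$, the matrix has norm at most $3\sqrt N$. On that event and the event that the coupling succeeds, $h^N-h_j$ is the sum in \eqref{eq:log} with $g(z)=(1-\phi(4|z|))\phi(|z|/3)$. Hence $\sup_\Lambda|h^N-h|\to0$ in probability.

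Let $F$ be a bounded function of the configuration in a bounded set. Let $\Pi F$ be its average when $\xi\cap\Lambda$ is resampled, with the same degree, from the ensemble with weight $e^hw$. Define $\Pi^NF$ in the same way from $\xi_N$ and $h^N$. We have $\E F(\xi_N)=\E\,\Pi^NF$. When the coupling succeeds, the two resampling densities differ by a factor at most $\exp(2n\sup_\Lambda|h^N-h|)$. So $\Pi^NF\to\Pi F$ in probability, and $\E F(\xi)=\E\,\Pi F$. This identifies the conditional law given $\xi\setminus\Lambda$ and the degree. By the first statement, conditioning on the degree is redundant. \qed

\appendix
\section{Moments of the Characteristic Polynomial}\label{app}

Let $t_j$ be the length of a standard Gaussian vector in $\R^j$, and put
\[
g_j=\E t_j=\sqrt2\,\Gamma(\tfrac{j+1}2)/\Gamma(\tfrac j2).
\]
Then $g_1\le g_j\le\sqrt j$ and $g_jg_{j+1}=j$, and $\E t_j^{-1}=1/g_{j-1}$ for $j\ge2$. Consequently
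\begin{equation}\label{eq:G}
G_k=g_1\cdots g_k,\qquad G_kG_{k-1}=g_1\,(k-1)!\qquad(k\ge1).
\end{equation}

\begin{lemma}\label{lem:mom}
For $n\ge2$ and $u,v,\zeta\in\C$,
\begin{gather}
\E_n[p(u)p(v)]=n!\sum_{k=0}^n\frac{(uv)^k}{k!},\label{eq:m2}\\
\E_n|p(\zeta)|\le\frac{G_n}{g_1}\sqrt{1+|\zeta|^2}\;e^{|\zeta|^2/2}.\label{eq:m1}
\end{gather}
In particular $\E_n|p(\zeta)|^2\le n!\,e^{|\zeta|^2}$.
\end{lemma}

\begin{rem}
Formula \eqref{eq:m2} is well known; see \cite{APS}. Deducing a first moment bound from it would lose a factor $n^{1/4}$, and Lemma~\ref{lem:disc} would no longer be uniform in $N$.
\end{rem}

\begin{proof}
Let $Y$ be the matrix, and expand $p(\zeta)=\sum_J(-1)^{|J|}\zeta^{n-|J|}\det Y_J$ in principal minors. Changing the signs of rows shows that distinct minors are orthogonal. Since $\E\det Y_J^2=|J|!$, we obtain \eqref{eq:m2}.

Let $V$ be the volume of the parallelepiped spanned by the first $n-1$ rows. It is unchanged when the sign of a row is changed, so the minors remain orthogonal with the weight $1/V$. It is also unchanged when columns are permuted. Hence, by the Cauchy--Binet formula, for $|J|=n-k$,
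\[
\E\big[\det Y_J^2/V\big]=\binom nk^{-1}\E\big[V_J^2/V\big],
\]
where $V_J$ is the volume spanned by the rows in $J$.

Apply the Gram--Schmidt process to the first $n-1$ rows, starting with those in $J$. This gives $V=t_nt_{n-1}\cdots t_2$ with independent factors, so $\E V=G_n/g_1$. If $n\notin J$, then $V_J=t_n\cdots t_{k+1}$, and
\[
\E[V_J^2/V]=\frac{G_n}{G_kG_{k-1}}=\frac{k\,G_n}{g_1\,k!}.
\]
If $n\in J$, averaging over the last row replaces $V_J^2$ by $(k+1)(t_n\cdots t_{k+2})^2$, and
\[
\E[V_J^2/V]=\frac{(k+1)G_n}{G_{k+1}G_k}=\frac{(k+1)G_n}{g_1\,k!}.
\]
Summing over $J$ gives
\[
\E\big[|p(\zeta)|^2/V\big]\le\frac{G_n}{g_1}\,(1+|\zeta|^2)\,e^{|\zeta|^2}.
\]
Now \eqref{eq:m1} follows from $(\E|p|)^2\le\E V\cdot\E[|p|^2/V]$.
\end{proof}

\end{document}
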